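\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Complete Wigner distribution on a double cylinder with optimally small negativity for GKP stabilizer states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Wigner distribution on the double cylinder of modular variables which determines the full quantum state, and whose negativity on Gottesman-Kitaev-Preskill (GKP) codewords converges to that of the encoded state. It exists for every GKP lattice and satisfies all the Stratonovich-Weyl postulates. In odd dimension, its marginal is the Zak-Gross function. For peaks of width $\Delta$ and lattice spacing $\ell$, the excess negativity can be made $O(e^{-c/\Delta^2})$ for any $c<\ell^2/16$. We prove that no displacement-covariant distribution on this phase space obeying the postulates has a better exponent. We apply the distribution to quantum error correction and show how to measure it without a GKP ancilla.
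\end{abstract}

\maketitle

\section{Introduction}

Bosonic codes store a finite dimensional quantum system in the continuous variables of one or several oscillators. In the code of Gottesman, Kitaev and Preskill (GKP) \cite{GKP}, the codewords are invariant under a lattice of displacements, which protects them against small shifts. Physical codewords have peaks of finite width and a finite envelope. They have been prepared with trapped ions and superconducting cavities \cite{Fluhmann,Sivak}.

A phase space description of such states is useful in two ways. If it obeys the Stratonovich-Weyl postulates \cite{Brif}, it is complete: it can replace the density matrix. It can also locate computational resources, as the discrete Wigner function does in odd dimension, where the non-negative pure states are the stabilizer states \cite{Gross,Veitch}. The ordinary Wigner function is complete, but it is strongly negative on all highly squeezed GKP codewords, including the stabilizer ones \cite{Yamasaki,Hahn}.

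Modular variables \cite{Zak,Ketterer} share the symmetry of the code. Fabre, Keller and Milman used them to define a Wigner distribution on a double cylinder \cite{FKM}, which was recently obtained by integral quantization as well \cite{Zlotak}. That distribution is non-negative on the ideal codewords $\ket{\bar 0}$ and $\ket{\bar 1}$, but it has fringes of full contrast on the stabilizer states $\ket{\bar\pm}$. Davis, Fabre and Chabaud noted that it does not identify logical resources, and introduced the Zak-Gross function on a torus, which does so in odd dimension \cite{Davis}. This function has been used to simulate multimode circuits \cite{Calcluth}. It is not complete, since it discards all coherence between syndromes. In the classification of Bozzetto and Hance \cite{Bozzetto}, which assumes parity symmetry and a continuity condition, the only complete representation is again the ordinary Wigner function.

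In this paper, we obtain both properties at once. We build a complete distribution on the double cylinder which is covariant under physical displacements, reduces to the Zak-Gross function when the integer variables are summed, and has asymptotically the same negativity as the encoded state. The construction covers any number of modes, any lattice and any dimension. We then determine the best exponent with which any such distribution can suppress the negativity of a stabilizer codeword, and show that ours approaches it. In exchange, Clifford covariance is exact only on states with small shifts. Under a mild moment condition, we prove that it cannot hold on all states.

Section~\ref{sec:mod} fixes the notation for modular variables and GKP codes. In Sec.~\ref{sec:quant}, we define the distribution and compute its marginals. In Sec.~\ref{sec:gkp}, we evaluate it on physical GKP states and establish its optimality. Section~\ref{sec:qec} deals with gates and error correction, and Sec.~\ref{sec:meas} with measurement. The longer proofs are in the appendices.

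\section{Modular variables for a GKP lattice}\label{sec:mod}

In this section, we recall the modular basis of a GKP code and the discrete Wigner functions of the encoded system. We consider $N$ modes and set $\hbar=1$. For $z=(x,p)$ and $\xi=(\xi_x,\xi_p)$ in $\R^{2N}$, we write $z\wedge\xi=x\cdot\xi_p-p\cdot\xi_x$. The displacements $\hat D(\xi)=e^{i\hat z\wedge\xi}$ satisfy
\begin{equation}\label{eq:weyl}
\hat D(\xi)\hat D(\xi')=e^{-i\xi\wedge\xi'/2}\hat D(\xi+\xi').
\end{equation}
The characteristic function of an operator is the Fourier transform of its ordinary Wigner function $W^0$:
\begin{equation}
\chi_{\hat O}(\xi)=\Tr[\hat O\hat D(\xi)]=\int\dd z\,W^0_{\hat O}(z)e^{iz\wedge\xi}.
\end{equation}
We call $\hat O$ regular if $\chi_{\hat O}$ is a Schwartz function.

\subsection{Modular basis}

A GKP code is specified by a lattice $\Lambda$ of rank $2N$ with $\Lambda\wedge\Lambda\subset2\pi\Z$, together with a basis of $\Lambda$ whose displacements fix the codewords \cite{GKP,Conrad}. Every $\hat D(\kappa)$ with $\kappa\in\Lambda$ then acts on the code as $\pm1$. The logical displacements form the dual lattice
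\begin{equation}
L=\{\lambda:\lambda\wedge\Lambda\subset2\pi\Z\},\qquad |L/\Lambda|=d^2,
\end{equation}
where $d$ is the dimension of the code. We denote by $\ell$ the length of a shortest nonzero vector of $L$, and by $\mathcal V$ the Voronoi cell of $L$. For $\lambda\in L$, $\hat D_\lambda$ is the $d\times d$ matrix by which $\hat D(\lambda)$ acts on the code.

The square code with $q$ levels per mode has $L=\ell\Z^{2N}$, $\Lambda=qL$, $\ell=\sqrt{2\pi/q}$ and $d=q^N$. For $\lambda=\ell(a,b)$, one has $\hat D_\lambda=e^{i\pi a\cdot b/q}\hat X^a\hat Z^b$.

We use the Zak transform in the form of the stabilizer subsystem decomposition \cite{Zak,Shaw}. The ideal codewords $\ket{\bar\jmath}$ can be normalized so that
\begin{equation}\label{eq:overlap}
\bra{\bar\jmath}\hat D(\xi)\ket{\bar k}=\sum_{\lambda\in L}\delta(\xi-\lambda)(\hat D_\lambda)_{jk},
\end{equation}
and the map
\begin{equation}\label{eq:zak}
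f\mapsto\sum_j\int_{\mathcal V}\dd s\,f_j(s)\hat D(s)\ket{\bar\jmath}
\end{equation}
is then unitary from $L^2(\mathcal V)\otimes\mathbb C^d$ onto $L^2(\R^N)$. The variable $s$ is the syndrome and $f$ is the modular wave function.

Let $\hat\sigma_{\hat\rho}(s)$ be the diagonal block of a state $\hat\rho$ in this basis. It is the unnormalized logical state left by ideal error correction with outcome $s$, and its trace is the syndrome density. Equation~(\ref{eq:weyl}) gives, for $\lambda\in L$,
\begin{equation}\label{eq:chilattice}
\chi_{\hat\rho}(\lambda)=\int_{\mathcal V}\dd s\,e^{is\wedge\lambda}\Tr[\hat\sigma_{\hat\rho}(s)\hat D_\lambda].
\end{equation}

\subsection{Wigner function of the logical state}

We choose phases $\epsilon(\lambda)$ such that $\hat P_\lambda=\epsilon(\lambda)\hat D_\lambda$ depends only on the class of $\lambda$ in $L/\Lambda$, with $\hat P_0=1$ and $\hat P_{-\lambda}=\hat P_\lambda^\dagger$. This is always possible. Opposite classes are treated in pairs, and if $2\lambda\in\Lambda$ then $\hat D_\lambda^2=\pm1$, so a phase makes $\hat D_\lambda$ Hermitian. By Eq.~(\ref{eq:weyl}), $\hat D_{\lambda+2\kappa}=\hat D_\lambda$ for $\kappa\in\Lambda$. Hence
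\begin{equation}\label{eq:eps}
\epsilon(0)=1,\quad\epsilon(-\lambda)=\epsilon(\lambda)^*,\quad\epsilon(\lambda+2\kappa)=\epsilon(\lambda).
\end{equation}
Each choice defines a real Wigner function on $L/\Lambda$,
\begin{equation}\label{eq:w}
w_{\hat\sigma}(\mu)=\frac1{d^2}\sum_{\lambda\in L/\Lambda}e^{-i\mu\wedge\lambda}\Tr(\hat\sigma\hat P_\lambda),
\end{equation}
with norm $\|w_{\hat\sigma}\|_1=\sum_{\mu\in L/\Lambda}|w_{\hat\sigma}(\mu)|$. For square codes we take
\begin{equation}\label{eq:choices}
\epsilon=(-1)^{a\cdot b}\ \ (q\text{ odd}),\qquad
\epsilon=(-1)^{\lfloor a\cdot b/2\rfloor}\ \ (q=2).
\end{equation}
The first choice gives the function of Gross \cite{Gross,Davis}. The second gives the function of Wootters for one qubit \cite{Wootters}, and that of Ref.~\cite{Delfosse} for real states of several qubits.

\section{Covariant quantization on the double cylinder}\label{sec:quant}

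In this section, we state the postulates, construct the distribution and compute its marginals.

\subsection{Phase space and postulates}

The phase space is
\begin{equation}
\mathcal X=(\R^{2N}/\Lambda)\times\Lambda\simeq(\mathbb S^1\times\Z)^{2N},
\end{equation}
with the Lebesgue measure on the angles $\bar z$ and the counting measure on the integers $n$. There is one double cylinder per mode. The lattice $\Lambda=l\Z\times(2\pi/l)\Z$ gives the phase space of Ref.~\cite{FKM}. For a qudit we use the stabilizer lattice, so that the angles run over the torus of Ref.~\cite{Davis}.

Suppose that the displacement group acts measurably on $\mathcal X$, $u\mapsto s\cdot u$, and that $s$ rotates the angles from $\bar z$ to $\bar z+s$. We assume nothing about how it moves the integers. A linear map $\hat O\mapsto W_{\hat O}$ from Hilbert-Schmidt operators to $L^2(\mathcal X)$ is called \emph{admissible} if it satisfies the Stratonovich-Weyl postulates for such an action:
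\begin{enumerate}
\item[(i)] Reality: $W_{\hat O^\dagger}=W_{\hat O}^*$.
\item[(ii)] Normalization: for regular $\hat O$, $W_{\hat O}$ is integrable and $\int_{\mathcal X}W_{\hat O}=\Tr\hat O$.
\item[(iii)] Traciality: $\int_{\mathcal X}W_{\hat O}W_{\hat O'}$ is a fixed positive multiple of $\Tr(\hat O\hat O')$.
\item[(iv)] Covariance: $W_{\hat D(s)\hat O\hat D(s)^\dagger}(s\cdot u)=W_{\hat O}(u)$.
\end{enumerate}
Postulate (iii) implies completeness. Postulate (iv) refers to the physical displacements, which are the errors of the code, whereas Refs.~\cite{FKM,Zlotak} use periodic translations of the modular wave function. The negativity of a state is $\|W_{\hat\rho}\|_1-1$, where $\|W\|_1=\int_{\mathcal X}|W|$.

\subsection{Distribution and point operator}

The characteristic function of a good codeword is concentrated near $L$. Near each $\lambda\in L$, it differs from the logical characteristic function by the phase $\epsilon(\lambda)$. The Zak-Gross function keeps only the values on $L$ and corrects their phases. We instead apply the correction on a whole neighborhood of each lattice point, and interpolate with a pure phase so that no information is lost.

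Choose real numbers $\theta_\lambda$, odd and $4\Lambda$-periodic in $\lambda$, with $e^{i\theta_\lambda}=\epsilon(\lambda)$, and with $\theta_\lambda=0$ whenever $\epsilon(\lambda)=1$. They exist by Eq.~(\ref{eq:eps}): a class of $L/4\Lambda$ equal to its opposite lies in $2\Lambda$, where $\epsilon=1$, and the other classes come in pairs.

Fix $0<r<\ell/2$. Let $K$ be the closed ball of radius $r$, or the cube $[-r,r]^{2N}$ for a square code. Let $h$ be a real, smooth and even function, supported in the interior of $\mathcal V$ and equal to one on a neighborhood of $K$. We set
\begin{equation}\label{eq:phi}
\phi(\xi)=\exp\Big[i\sum_{\lambda\in L}\theta_\lambda h(\xi-\lambda)\Big].
\end{equation}
This function is smooth and $4\Lambda$-periodic. It satisfies $|\phi|=1$ and $\phi(-\xi)=\phi(\xi)^*$, and it equals $\epsilon(\lambda)$ on a neighborhood of $\lambda+K$. Taking $\bar z$ in a unit cell of $\Lambda$, we define
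\begin{equation}\label{eq:W}
W_{\hat O}(\bar z,n)=\int\frac{\dd\xi}{(2\pi)^{2N}}\,\phi(\xi)\chi_{\hat O}(\xi)e^{-i(\bar z+n)\wedge\xi}.
\end{equation}
We also write $W_{\hat O}(z)$ with $z=\bar z+n$. A displacement adds $s$ to $z$, so that an integer changes by one unit when its angle completes a turn. As a function of $z$, Eq.~(\ref{eq:W}) belongs to Cohen's class, where kernels of unit modulus are well known to preserve overlaps \cite{Cohen}. The new ingredient is the kernel (\ref{eq:phi}).

This distribution is admissible. Reality follows from $\phi(-\xi)=\phi(\xi)^*$. Multiplication by $\phi$ preserves Schwartz functions and $\phi(0)=1$, which gives (ii). Plancherel's theorem and $|\phi|=1$ give
\begin{equation}
(2\pi)^N\int_{\mathcal X}W_{\hat O}W_{\hat O'}=\Tr(\hat O\hat O'),
\end{equation}
and show that the map is onto $L^2(\mathcal X)$. Finally, a displacement multiplies $\chi$ by $e^{is\wedge\xi}$, which gives (iv).

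To obtain the point operator, we expand $\phi(\xi)=\sum_{v\in L/4}k_ve^{iv\wedge\xi}$. The coefficients $k_v$ are real and decay faster than any power of $|v|$. Since $W^0$ is the mean value of a displaced parity operator $\hat\Pi$ \cite{Royer}, we have $W_{\hat\rho}(z)=\Tr[\hat\rho\hat A(z)]$ with
\begin{equation}\label{eq:A}
\hat A(z)=\frac1{\pi^N}\sum_{v\in L/4}k_v\,\hat D(z-v)\hat\Pi\hat D(z-v)^\dagger.
\end{equation}
This operator is bounded and Hermitian, and the state is recovered as $\hat\rho=(2\pi)^N\int_{\mathcal X}W_{\hat\rho}\hat A$.

\subsection{Marginals}

Let $W_{\hat\rho}$ be integrable and let $M_{\hat\rho}(\bar z)=\sum_nW_{\hat\rho}(\bar z,n)$. The Fourier coefficients of $M_{\hat\rho}$ are $\epsilon(\lambda)\chi_{\hat\rho}(\lambda)$, $\lambda\in L$. Comparing with Eqs.~(\ref{eq:chilattice}) and (\ref{eq:w}), we obtain
\begin{equation}\label{eq:marg}
M_{\hat\rho}(s+\mu)=w_{\hat\sigma_{\hat\rho}(s)}(\mu),\qquad s\in\mathcal V,\ \mu\in L/\Lambda.
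\end{equation}
For $d=1$, this is the modular probability density, as in Ref.~\cite{FKM}. For square codes of odd dimension, it is the Zak-Gross function \cite{Davis,Calcluth}.

It follows that $\|W_{\hat\rho}\|_1\ge\|M_{\hat\rho}\|_1$, so $W$ detects every resource that the marginal detects. Equality is approached by applying a stabilizer drawn uniformly from a large box of $\Lambda$, which leaves $M_{\hat\rho}$ unchanged. Indeed, this replaces each sequence $n\mapsto W_{\hat\rho}(\bar z,n)$ by its moving average, whose $1$-norm tends to $|M_{\hat\rho}(\bar z)|$, and dominated convergence applies. The Zak-Gross negativity of a regular state is therefore the infimum of the negativity of $W$ over all states with the same $\hat\sigma_{\hat\rho}(s)$.

With the choices (\ref{eq:choices}), $\phi=1$ when $\xi_x=0$ or $\xi_p=0$. Thus $W$ also has the exact position and momentum marginals. Its integers label the cells of the two lattices, and not the integer basis of Ref.~\cite{FKM}.

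\section{Distribution of physical GKP states}\label{sec:gkp}

In this section, we compute the negativity of finitely squeezed codewords and compare it with that of all admissible distributions.

\subsection{Convergence to the logical Wigner function}

Let $\bar\sigma$ be the ideal encoding of a logical state $\hat\sigma$. The physical codeword of width $\Delta$ is
\begin{equation}\label{eq:rho}
\hat\rho_\Delta\propto\hat E\bar\sigma\hat E^\dagger,\qquad\hat E=\int\dd s\,e^{-|s|^2/2\Delta^2}\hat D(s).
\end{equation}
The operator $\hat E$ is proportional to the usual envelope $e^{-\beta\hat n}$, with $\Delta^2=2\tanh(\beta/2)$ \cite{Matsuura20,Shaw}.

\medskip
\noindent\textbf{Result 1.} \emph{For $\Delta\to0$, uniformly in $\hat\sigma$, the distribution (\ref{eq:W}) of $\hat\rho_\Delta$ is within $O(e^{-r^2/4\Delta^2})$ in $1$-norm of}
\begin{equation}\label{eq:V}
V(z)=d\Big(\frac2\pi\Big)^{N}\sum_{\mu\in L}w_{\hat\sigma}(\mu)\,e^{-\frac{|z-\mu|^2}{\Delta^2}-\frac{\Delta^2|z+\mu|^2}{4}}.
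\end{equation}
\emph{Moreover,}
\begin{equation}\label{eq:upper}
\|W_{\hat\rho_\Delta}\|_1=\|w_{\hat\sigma}\|_1+O(e^{-r^2/4\Delta^2}).
\end{equation}

The proof is in Appendix~\ref{app:upper}. The constants depend on the code and on $\phi$. Equation~(\ref{eq:V}) describes one narrow peak in the angles for each point of the logical phase space, with weight $w_{\hat\sigma}(\mu)$, and a broad Gaussian envelope along the integers. There are no interference fringes between the peaks.

\subsection{Examples}

For odd $q$, a pure state has $w_{\hat\sigma}\ge0$ if and only if it is a stabilizer state \cite{Gross}. The negativity of a pure codeword therefore tends to zero exactly for stabilizer states, for any number of modes.

For one qubit with Bloch vector $(r_x,r_y,r_z)$, the values of $w$ are $(1\pm r_x\pm r_y\pm r_z)/4$, with an even number of minus signs. All six stabilizer codewords have exponentially small negativity, including the states $\ket{\bar\pm}$ which appear as Schr\"odinger cats in Ref.~\cite{FKM}. For the Hadamard eigenstate, $\|W\|_1\to(1+\sqrt2)/2$. For several qubits, the negativity tends to zero on Calderbank-Shor-Steane states, for which $w\ge0$ \cite{Delfosse}. The distribution inherits the limitations of qubit Wigner functions: $w\ge0$ is not equivalent to being a stabilizer state.

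\subsection{Optimality of the exponent}

Result 1 reaches every exponent below $\ell^2/16$. The next statement, proved in Appendix~\ref{app:lower}, shows that no other construction does better.

\medskip
\noindent\textbf{Result 2.} \emph{Let $\lambda_0$ be a shortest nonzero vector of $L$, and let $\hat\sigma$ satisfy $\operatorname{Re}\Tr(\hat\sigma\hat D_{\lambda_0})\neq0$. For every admissible distribution $W$, there is a constant $c>0$ such that, for all small enough $\Delta$,}
\begin{equation}\label{eq:lower}
\|W_{\hat\rho_\Delta}\|_1\ge1+c\,e^{-\ell^2/16\Delta^2}.
\end{equation}

If in addition $w_{\hat\sigma}\ge0$, the two results give
\begin{equation}\label{eq:sharp}
\sup_W\ \liminf_{\Delta\to0}\ \Delta^2\ln\frac1{\|W_{\hat\rho_\Delta}\|_1-1}=\frac{\ell^2}{16},
\end{equation}
where the supremum is over all admissible distributions. This applies to the state $\ket{\bar0}$ of the square codes above, where the exponent is $\pi/8q$.

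Every lattice has such a state. Let $k$ be the order of $\lambda_0$ in $L/\Lambda$. The vector $k\lambda_0$ is primitive in $\Lambda$, so we may include it in the basis defining the code and take $\epsilon=1$ on $\Z\lambda_0$. For $\hat\sigma=d^{-1}\sum_{j=0}^{k-1}\hat D_{\lambda_0}^j$, the function $\Tr(\hat\sigma\hat P_\lambda)$ is the indicator of the subgroup generated by $\lambda_0$, and both conditions hold.

When $w_{\hat\sigma}\ge0$, the negativity of the marginal $M$ is $O(\Delta^{-2N}e^{-\ell^2/4\Delta^2})$ (see Appendix~\ref{app:upper}). To reach the same negativity as the Zak-Gross function, an admissible distribution thus needs asymptotically a value of $\Delta^2$ at least four times smaller, that is, $6$~dB more squeezing.

\section{Quantum error correction on the double cylinder}\label{sec:qec}

In this section, we give the rules which transform $W$ in an error correction circuit, for the square codes of Eq.~(\ref{eq:choices}). Random displacements act by convolution, by postulate (iv). The rules for gates and measurements are exact on the states that we describe first.

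\subsection{States with bounded shifts}

A state has shifts bounded by $R<\ell/2$ if its syndrome density vanishes outside $[-R,R]^{2N}$. Such states are the basis of the fault tolerance analyses of Refs.~\cite{Glancy,Matsuura24}. Since $\hat D(\xi)$ translates the syndrome by $\xi$, their characteristic function is supported in $L+[-2R,2R]^{2N}$.

They exist at finite energy. We show in Appendix~\ref{app:energy} that their least mean photon number for one mode satisfies
\begin{equation}\label{eq:energy}
0\le\bar n_{\min}-\Big(\frac{\pi^2}{4R^2}-\frac12\Big)\le\Big(\frac1{12}-\frac1{2\pi^2}\Big)R^2.
\end{equation}
The figure of merit of Refs.~\cite{Glancy,FKM} is the probability that both shifts of a qubit codeword are below $R=\sqrt\pi/6$. The value reported there for a Gaussian codeword with $22.1$ photons is $0.99$. By Eq.~(\ref{eq:energy}), the least photon number at which this probability can equal one lies between $27.774$ and $27.778$.

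\subsection{Clifford gates}

Let $\hat U$ be a Gaussian unitary with $\hat U^\dagger\hat z\hat U=S\hat z$, $SL=L$ and $\epsilon(S\lambda)=\epsilon(\lambda)$. For odd $q$, this covers the Fourier gate, the SUM gate and $e^{i\hat x^2}$, which with displacements generate the logical Clifford group. For qubits, it covers the controlled-NOT gates.

The Fourier transform of $z\mapsto W_{\hat U\hat\rho\hat U^\dagger}(Sz)$ is $\phi(S\xi)\chi_{\hat\rho}(\xi)$, and $\phi(S\xi)=\phi(\xi)$ on $L+(K\cap S^{-1}K)$. Therefore
\begin{equation}\label{eq:cliff}
W_{\hat U\hat\rho\hat U^\dagger}(Sz)=W_{\hat\rho}(z)
\end{equation}
for every state with shifts bounded by $R$, provided that $[-2R,2R]^{2N}\subset K\cap S^{-1}K$. For the codewords (\ref{eq:rho}), Eq.~(\ref{eq:cliff}) holds up to $O(e^{-r^2/(4\|S\|^2\Delta^2)})$ in $1$-norm (see Appendix~\ref{app:upper}).

One cannot ask for Eq.~(\ref{eq:cliff}) on all states. Symplectic covariance is known to single out $W^0$ within Cohen's class \cite{Cordero}, and parity plays the same role in Ref.~\cite{Bozzetto}. In Appendix~\ref{app:rigid}, we prove a version which allows any action on the integers.

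\medskip
\noindent\textbf{Result 3.} \emph{Let $W$ be admissible, with a vacuum distribution that has finite first moments along each orbit of the displacements. Suppose that each Gaussian unitary $\hat U$ preserving the code, with symplectic matrix $S$, is represented by a bijection $g$ of $\mathcal X$ such that $g(s\cdot u)=(Ss)\cdot g(u)$ and $W_{\hat U\hat\rho\hat U^\dagger}\circ g=W_{\hat\rho}$ for all $\hat\rho$. Then $\|W_{\hat\rho}\|_1\ge\|W^0_{\hat\rho}\|_1$ for every regular state. In particular, $\|W_{\hat\rho_\Delta}\|_1\ge2^N-o(1)$ for the state $\ket{\bar0}^{\otimes N}$ of a square code.}

\subsection{Steane correction with a physical ancilla}

One step of Steane correction multiplies the wave function of the data by $\varphi(x+y)$ \cite{FKM}. Here $y$ is set by the homodyne outcome, and $\varphi$ is the wave function of the ancilla in the measured quadrature. It is a comb of period $\ell$, which we write as $\ket\varphi=\int\dd s\,f(s)\hat D(s)\ket{\bar+}$.

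Assume that the data $\hat\rho$ and $\ket\varphi$ are regular, with shifts bounded by $R_1$ and $R_2$, and that $2(R_1+R_2)\le r$. For every outcome, the unnormalized output $\hat\rho_y$ then satisfies
\begin{equation}\label{eq:steane}
W_{\hat\rho_y}(x,p)=\int\dd p'\,W_{\hat\rho}(x,p-p')\,W_\varphi(x+y,p').
\end{equation}
This is Bayes' rule for the position, followed by a momentum kick from the ancilla. It includes the change of the envelope, which an incomplete representation does not describe.

To prove it, we start from the same identity for $W^0$, which holds for any product of wave functions. Its Fourier transform is
\begin{equation}
\chi_{\hat\rho_y}(\xi)=\int\frac{\dd k}{2\pi}e^{-iky}\chi_{\hat\rho}(\xi_x,\xi_p-k)\chi_\varphi(\xi_x,k).
\end{equation}
It is enough to check that $\phi(\xi)=\phi(\xi_x,\xi_p-k)\phi(\xi_x,k)$ wherever the integrand is nonzero. There, in the maximum norm, $(\xi_x,\xi_p-k)$ is within $2R_1$ of a point $\ell(a,b)$. Since $\bra+\hat X^{a'}\hat Z^{b'}\ket+=0$ unless $q$ divides $b'$, Eq.~(\ref{eq:chif}) below shows that $(\xi_x,k)$ is within $2R_2$ of a point $\ell(a',qj)$. The bound on $R_1+R_2$ forces $a'=a$ and $\xi\in\ell(a,b+qj)+K$. The condition becomes $\epsilon(a,b+qj)=\epsilon(a,b)\epsilon(a,qj)$, which holds for both choices in Eq.~(\ref{eq:choices}).

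\section{Measurement of the distribution}\label{sec:meas}

The protocol of Ref.~\cite{FKM} uses an ideal GKP pointer and a gate generated by the integer operators. Equation~(\ref{eq:A}) gives a protocol which needs neither.

Let $k_{\rm tot}=\sum_v|k_v|$. In each run, one draws $v$ with probability $|k_v|/k_{\rm tot}$, displaces the state by $v-z$ and measures the photon number parity, as in standard Wigner tomography \cite{Royer,Lutterbach}. The outcome $\pm1$, multiplied by $\pi^{-N}k_{\rm tot}\operatorname{sgn}k_v$, has mean $W_{\hat\rho}(z)$. By Hoeffding's inequality, $2k_{\rm tot}^2\varepsilon^{-2}\ln(2/p_f)$ runs give $\pi^NW_{\hat\rho}(z)$ within $\varepsilon$, except with probability $p_f$. The overhead $k_{\rm tot}^2$ is independent of the state and of its squeezing.

\section{Conclusion}

We have constructed, for every GKP code, a complete Wigner distribution on the double cylinder whose negativity on physical codewords converges exponentially to the logical one. The best exponent allowed by the Stratonovich-Weyl postulates is $\ell^2/16$, and the construction comes arbitrarily close to it. The distribution has the Zak-Gross function as a marginal, follows classical rules during the correction of bounded shifts, and can be measured with displacements and parity.

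The estimates of the negativity are asymptotic. We have not optimized their prefactors, nor the choice of $h$ at a given squeezing. The order of the optimal prefactor in Eq.~(\ref{eq:lower}) remains open.

\appendix

\section{Estimates for physical GKP states}\label{app:upper}

In this appendix, we prove Result 1. We take $\Delta\le1$, and $C$ denotes constants independent of $\Delta$ and $\hat\sigma$.

\subsection{Characteristic function}

Let $\hat E=\int\dd s\,f(s)\hat D(s)$. For $s=m-u/2$ and $s'=m+u/2$, Eq.~(\ref{eq:weyl}) gives
\[
\hat D(-s')\hat D(\xi)\hat D(s)=e^{im\wedge(\xi-u/2)}\hat D(\xi-u).
\]
By Eq.~(\ref{eq:overlap}), the characteristic function of $\hat E\bar\sigma\hat E^\dagger$ is
\begin{multline}\label{eq:chif}
\sum_{\lambda\in L}\Tr(\hat\sigma\hat D_\lambda)\int\dd m\,e^{im\wedge(\xi+\lambda)/2}\\
\times f^*\Big(m+\frac{\xi-\lambda}2\Big)f\Big(m-\frac{\xi-\lambda}2\Big).
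\end{multline}
For Eq.~(\ref{eq:rho}), this is a Gaussian sum of the kind found in Refs.~\cite{Matsuura20,Shaw}:
\begin{align}
\chi_\Delta(\xi)&=\frac1{\mathcal Z}\sum_{\lambda\in L}\Tr(\hat\sigma\hat D_\lambda)G_\lambda(\xi),\label{eq:chiG}\\
G_\lambda(\xi)&=e^{-|\xi-\lambda|^2/4\Delta^2-\Delta^2|\xi+\lambda|^2/16}.
\end{align}
The condition $\chi_\Delta(0)=1$ gives $\mathcal Z=1+O(e^{-\ell^2/4\Delta^2})$. Comparison with an integral shows that, for fixed $k$ and uniformly in $u$,
\begin{equation}\label{eq:sum}
\sum_{\lambda\in L}(1+\Delta|2\lambda+u|)^ke^{-\Delta^2|2\lambda+u|^2/16}\le C\Delta^{-2N}.
\end{equation}

\subsection{Tail estimate}

Let $m_\lambda(\xi)$, $\lambda\in L$, be smooth functions whose derivatives of order $0$ to $k=2N+2$ are bounded uniformly in $\lambda$. Suppose that $m_\lambda=0$ for $|\xi-\lambda|\le r_1$. Let $F$ be the function with Fourier transform $\sum_\lambda m_\lambda G_\lambda$. We claim that
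\begin{equation}\label{eq:tail}
\|F\|_1=O(e^{-r_0^2/4\Delta^2})\quad\text{for every }0<r_0<r_1.
\end{equation}

Since $(1+|z|^2)^{-N-1}$ is integrable, $\|F\|_1$ is at most $C$ times the sum of the $1$-norms of the derivatives of $\sum_\lambda m_\lambda G_\lambda$ of order at most $k$. With $u=\xi-\lambda$, each such derivative of $m_\lambda G_\lambda$ vanishes for $|u|<r_1$ and is bounded by
\[
C\Delta^{-k}(1+|u|/\Delta)^k(1+\Delta|2\lambda+u|)^kG_\lambda(\lambda+u).
\]
Summing over $\lambda$ at fixed $u$ with Eq.~(\ref{eq:sum}), we get
\[
\|F\|_1\le\frac C{\Delta^{k+2N}}\int_{|u|\ge r_1}\dd u\,\Big(1+\frac{|u|}\Delta\Big)^ke^{-|u|^2/4\Delta^2}.
\]
This is at most $Ce^{-r_1^2/4\Delta^2}$ times a fixed power of $1/\Delta$, which proves the claim.

The choice $m_\lambda=\Tr(\hat\sigma\hat D_\lambda)[\phi(S\xi)-\phi(\xi)]$ allows some $r_1>r/\|S\|$. It gives the estimate stated after Eq.~(\ref{eq:cliff}).

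\subsection{Proof of Result 1}

Define the probability densities
\[
g_1(m)=\frac{e^{-|m|^2/\Delta^2}}{(\pi\Delta^2)^N},\qquad g_2(t)=\Big(\frac{\Delta^2}\pi\Big)^Ne^{-\Delta^2|t|^2}.
\]
The change of variables $m=z-z'$, $t=(z+z')/2$ shows that
\[
G_\lambda(\xi)=\iint\dd z\,\dd z'\,g_1(z-z')g_2\Big(\frac{z+z'}2\Big)e^{iz\wedge\xi-iz'\wedge\lambda}.
\]
A cell of $\Lambda$ has volume $(2\pi)^Nd$. By Poisson summation, $\sum_\lambda e^{i\mu\wedge\lambda}G_\lambda$ is therefore the Fourier transform of
\[
V_\mu(z)=(2\pi)^Nd\sum_{z'\in\mu+\Lambda}g_1(z-z')g_2\Big(\frac{z+z'}2\Big).
\]
The function (\ref{eq:V}) is $V=\sum_{\mu\in L/\Lambda}w_{\hat\sigma}(\mu)V_\mu$, and its Fourier transform is $\sum_\lambda\Tr(\hat\sigma\hat P_\lambda)G_\lambda$.

Hence $\mathcal ZW_{\hat\rho_\Delta}-V$ has the form of the tail estimate, with
\[
m_\lambda(\xi)=\Tr(\hat\sigma\hat D_\lambda)[\phi(\xi)-\epsilon(\lambda)]
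\]
and some $r_1>r$. Its norm is $O(e^{-r^2/4\Delta^2})$.

It remains to compute $\|V\|_1$. Each $V_\mu$ is positive, with integral $\sum_\lambda e^{i\mu\wedge\lambda}G_\lambda(0)=1+O(e^{-\ell^2/4\Delta^2})$. The sets $\{z:\operatorname{dist}(z,\mu+\Lambda)<\ell/2\}$ are disjoint for different classes $\mu$. Since $\sum_{z'\in\mu+\Lambda}g_2(z'+m/2)\le C$ for all $m$, the mass of $V_\mu$ outside its own set is at most
\[
C\int_{|m|\ge\ell/2}\dd m\,g_1(m)=O(e^{-\ell^2/5\Delta^2}).
\]
Thus $\|V\|_1=\|w_{\hat\sigma}\|_1+O(e^{-\ell^2/5\Delta^2})$. With the estimate on $\mathcal Z$ and $r<\ell/2$, this proves Result 1.

\subsection{Marginal and syndrome density}

The Fourier coefficients of $M_{\hat\rho_\Delta}$ are $\epsilon(\lambda)\chi_\Delta(\lambda)$. In Eq.~(\ref{eq:chiG}), the term centered on $\lambda$ contributes $\mathcal Z^{-1}\Tr(\hat\sigma\hat P_\lambda)e^{-\Delta^2|\lambda|^2/4}$. By Eq.~(\ref{eq:sum}), all other terms, summed in modulus over $\lambda$, are $O(\Delta^{-2N}e^{-\ell^2/4\Delta^2})$. Hence, uniformly in $\bar z$,
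\begin{equation}\label{eq:Mgauss}
M_{\hat\rho_\Delta}(\bar z)=\sum_{\mu\in L}w_{\hat\sigma}(\mu)g_1(\bar z-\mu)+O(\Delta^{-2N}e^{-\ell^2/4\Delta^2}).
\end{equation}
Summing over the logical classes, the syndrome density is $\sum_{\mu\in L}g_1(s-\mu)$, with an error of the same order.

\section{Lower bound for admissible distributions}\label{app:lower}

In this appendix, we prove Result 2. The postulates fix the modulus of the Fourier transform of $W$. Halfway between two lattice points, this modulus forces $|W|$ to have more weight on unlikely syndromes than their probability allows.

\subsection{Structure of an admissible distribution}

Every orbit of the displacement group in $\mathcal X$ meets the fiber above $\bar z=0$, so there are countably many orbits. Each is a copy of $\R^{2N}/H$ with $H\subset\Lambda$, and carries the Lebesgue measure. By (i), (iii) and (iv), the map sending $W^0_{\hat O}$ to the restriction of $W_{\hat O}$ to an orbit is bounded on $L^2$ and commutes with translations.

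If $H$ contains some $n\ne0$, this map annihilates all differences $F-F(\cdot-n)$. These are dense in $L^2(\R^{2N})$, so $W$ vanishes on that orbit. The other orbits, which we label by $\alpha$, are copies of $\R^{2N}$. On them the map is a Fourier multiplier: the restriction $W_\alpha$ has Fourier transform $\phi_\alpha\chi$.

Apply (ii) to the vacuum, whose characteristic function $\chi_0$ has no zero. Each $\phi_\alpha\chi_0$ is continuous, and $\sum_\alpha\sup|\phi_\alpha\chi_0|<\infty$. Thus the $\phi_\alpha$ are continuous and $\sum_\alpha|\phi_\alpha|$ converges locally uniformly. Postulates (ii) and (iii) become
\begin{equation}\label{eq:sheets}
\sum_\alpha\phi_\alpha(0)=1,\qquad\sum_\alpha|\phi_\alpha(\xi)|^2=\gamma^2\quad\text{for all }\xi,
\end{equation}
with a constant $\gamma>0$.

\subsection{Recovering the syndrome density}

If $\liminf_{\Delta\to0}\|W_{\hat\rho_\Delta}\|_1>1$, there is nothing to prove. Otherwise, take a sequence $\Delta\to0$ along which the norm tends to one. The function $\phi_\alpha\chi_\Delta$ differs by at most $\|W_{\hat\rho_\Delta}\|_1-1$ from the Fourier transform of $|W_\alpha|$, which is positive definite. For $\kappa\in\Lambda$, Eq.~(\ref{eq:chiG}) gives $\chi_\Delta(\kappa)\to\epsilon(\kappa)=\pm1$. So $\epsilon\phi_\alpha$ is positive definite on $\Lambda$, and in particular $|\phi_\alpha(\kappa)|\le\phi_\alpha(0)$.

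Equation~(\ref{eq:sheets}) forces equality for every $\alpha$. A positive definite function of constant modulus is a multiple of a character, so $\epsilon(\kappa)\phi_\alpha(\kappa)=\phi_\alpha(0)e^{it_\alpha\wedge\kappa}$. We move the origin of each orbit to make $t_\alpha=0$. Comparing Fourier coefficients with Eq.~(\ref{eq:chilattice}), we find that for every regular state
\begin{equation}\label{eq:syn}
\sum_\alpha\sum_{\mu\in L}W_\alpha(s+\mu)=\Tr\hat\sigma_{\hat\rho}(s).
\end{equation}

\subsection{An inequality for the negativity}

If $u\in\lambda_0/2+L$ and $u\ne\pm\lambda_0/2$, then $u\pm\lambda_0/2$ are both nonzero vectors of $L$. The parallelogram law gives
\begin{equation}\label{eq:gap}
|u|^2\ge3\ell^2/4.
\end{equation}
Consider the following subset of the torus $\R^{2N}/L$:
\[
B=\{s:|s|<\ell/3,\ |s\cdot\lambda_0|<\ell^2/4\}.
\]
Two points of $B$ cannot differ by $\pm\lambda_0/2$. Their distance is less than $2\ell/3<\sqrt3\ell/2$, so by Eq.~(\ref{eq:gap}) they cannot differ by any other element of $\lambda_0/2+L$. For every $s$, one of the points $s$ and $s+\lambda_0/2$ is thus in the complement $B^c$.

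Define on the torus
\[
\nu_\alpha(s)=\sum_{\mu\in L}W_\alpha(s+\mu)e^{i(s+\mu)\wedge\lambda_0/2}.
\]
Its Fourier coefficients are $(\phi_\alpha\chi)(\kappa+\lambda_0/2)$, $\kappa\in\Lambda$. Put $a_\kappa=|\chi(\kappa+\lambda_0/2)|$ and $\eta_\kappa=e^{i\kappa\wedge\lambda_0/2}=\pm1$. Then $\sup|\nu_\alpha|\le\gamma|\mathcal V|^{-1}\sum_\kappa a_\kappa$. Parseval's identity and Eq.~(\ref{eq:sheets}) give
\begin{align}
\frac{\gamma^2}{|\mathcal V|}\Big|\sum_\kappa\eta_\kappa a_\kappa^2\Big|
&=\Big|\sum_\alpha\int\dd s\,\nu_\alpha^*(s)\nu_\alpha(s+\lambda_0/2)\Big|\nonumber\\
&\le\frac{2\gamma}{|\mathcal V|}\Big(\sum_\kappa a_\kappa\Big)\sum_\alpha\int_{B^c}|\nu_\alpha|.
\end{align}
The function $|W|-W$ is non-negative, with integral $\|W\|_1-1$. By Eq.~(\ref{eq:syn}), the last sum is therefore at most $\Pr(B^c)+\|W\|_1-1$, where $\Pr$ is the syndrome probability. We obtain
\begin{equation}\label{eq:key}
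\|W\|_1-1\ge\frac\gamma2\,\frac{|\sum_\kappa\eta_\kappa a_\kappa^2|}{\sum_\kappa a_\kappa}-\Pr(B^c).
\end{equation}

\subsection{Evaluation on a codeword}

Let $\delta=e^{-\ell^2/16\Delta^2}$ and $\zeta=\Tr(\hat\sigma\hat D_{\lambda_0})$. At $\xi=\kappa+\lambda_0/2$, the terms $\lambda=\kappa$ and $\lambda=\kappa+\lambda_0$ of Eq.~(\ref{eq:chiG}) add up to
\[
\frac{\epsilon(\kappa)\delta}{\mathcal Z}\Big[e^{-\Delta^2|\kappa+\lambda_0/4|^2/4}+\eta_\kappa\zeta\,e^{-\Delta^2|\kappa+3\lambda_0/4|^2/4}\Big].
\]
By Eqs.~(\ref{eq:gap}) and (\ref{eq:sum}), the other terms, summed in modulus over $\kappa$, are $O(\Delta^{-2N}\delta^3)$. By the mean value theorem, replacing both Gaussians by $e^{-\Delta^2|\kappa|^2/4}$ changes the bracket by amounts whose sum over $\kappa$ is $O(\Delta^{1-2N})$. Thus
\[
a_\kappa=\delta\big[\,|1+\eta_\kappa\zeta|\,e^{-\Delta^2|\kappa|^2/4}+e_\kappa\big],
\]
where the $e_\kappa$ are uniformly bounded and $\sum_\kappa|e_\kappa|=O(\Delta^{1-2N})$.

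Since $\lambda_0/2\notin L$, the character $\eta$ is not trivial. The two cosets $\eta_\kappa=\pm1$ each contribute $(A+o(1))\Delta^{-2N}$ to the Riemann sum $\sum_\kappa e^{-\Delta^2|\kappa|^2/2}$, with the same $A>0$. Using $|1+\zeta|^2-|1-\zeta|^2=4\operatorname{Re}\zeta$, we find
\begin{align*}
\sum_\kappa\eta_\kappa a_\kappa^2&=(4A\operatorname{Re}\zeta+o(1))\,\delta^2\Delta^{-2N},\\
\sum_\kappa a_\kappa&\le C\delta\Delta^{-2N}.
\end{align*}
The first term of Eq.~(\ref{eq:key}) is hence at least a positive constant times $\delta$.

By Eq.~(\ref{eq:Mgauss}), the second term is
\[
\Pr(B^c)\le\operatorname{erfc}(\ell/4\Delta)+O(e^{-\ell^2/10\Delta^2})=O(\Delta\,\delta).
\]
The error function accounts for $|s\cdot\lambda_0|\ge\ell^2/4$. The remainder accounts for $|s|\ge\ell/3$ and for the error in Eq.~(\ref{eq:Mgauss}). The two terms of Eq.~(\ref{eq:key}) have the same exponent, but the second is smaller by a factor $\Delta$. This proves Result 2.

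\section{Exact Clifford covariance}\label{app:rigid}

In this appendix, we prove Result 3, using the multipliers of Eq.~(\ref{eq:sheets}). The moment condition makes them differentiable.

For $0\ne v\in2\Lambda$, the unitary $\exp[i(\hat z\wedge v)^2/2\pi]$ fixes every codeword, because $\hat z\wedge v\in2\pi\Z$ on the code. Its symplectic matrix is $S\xi=\xi+(\xi\wedge v)v/\pi$. The corresponding bijection $g$ permutes the orbits by affine maps with linear part $S$. It preserves their weights $\int W_\alpha=\phi_\alpha(0)$, which do not depend on the state.

Fix an orbit with $\phi_\alpha(0)\ne0$. Only finitely many orbits have this weight, so some power $g^k$ maps it to itself. Covariance, applied to the vacuum, gives
\[
\phi_\alpha(S^k\xi)=e^{i\vartheta(\xi)}\phi_\alpha(\xi)
\]
for a real linear form $\vartheta$. The hyperplane $\xi\wedge v=0$ is fixed by $S$, and $\phi_\alpha\ne0$ near the origin, so $\vartheta$ vanishes on this hyperplane. We can then write $\vartheta(\xi)=b_vk(\xi\wedge v)/\pi$ with $b_v$ real. After $j$ iterations,
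\[
\phi_\alpha(\xi+\tau v)=e^{ib_v\tau}\phi_\alpha(\xi),\qquad\tau=jk(\xi\wedge v)/\pi.
\]
Letting $\xi\to0$ and $j\to\infty$ at fixed $\tau$ gives $\phi_\alpha(\tau v)=\phi_\alpha(0)e^{ib_v\tau}$ for all real $\tau$.

Differentiating at $\tau=0$ shows that $ib_v=v\cdot\nabla\phi_\alpha(0)/\phi_\alpha(0)$ is linear in $v$. The lines $\R v$ are dense, so $\phi_\alpha$ is a plane wave, and $W_\alpha$ is $\phi_\alpha(0)$ times a translate of $W^0$. It follows that
\[
\|W_{\hat\rho}\|_1\ge\sum_\alpha|\phi_\alpha(0)|\,\|W^0_{\hat\rho}\|_1\ge\|W^0_{\hat\rho}\|_1.
\]

The negativity of $W^0$ on GKP states is studied in Refs.~\cite{Yamasaki,Hahn}. The bound we need follows from the test function $T=2-(1-\cos\ell x)(1-\cos q\ell p)$, which satisfies $|T|\le2$. For the one-mode state $\ket{\bar0}$, $\chi_\Delta$ tends to $1$ at $(\pm q\ell,0)$ and $(0,\pm\ell)$, and to $-1$ at $(\pm q\ell,\pm\ell)$. Hence $\int TW^0\to4$ and $\|W^0\|_1\ge2-o(1)$. The norm is multiplicative over the modes, which ends the proof.

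\section{Photon number for bounded shifts}\label{app:energy}

In this appendix, we prove Eq.~(\ref{eq:energy}). By linearity in the state, it suffices to consider a pure state, with normalized modular wave function $f$ supported in $[-R,R]^2$. For small $u$, $\hat D(u)$ maps $f(s)$ to $e^{-iu\wedge s/2}f(s-u)$. The quadratures therefore act as
\[
\hat x=\frac{s_x}2+i\partial_{s_p},\qquad\hat p=\frac{s_p}2-i\partial_{s_x},
\]
and the energy is finite exactly when $f$, extended by zero, has a square integrable gradient.

We have $|\hat xf|\ge|\partial_{s_p}|f||$ and $|\hat pf|\ge|\partial_{s_x}|f||$ almost everywhere. This is the diamagnetic inequality: $\partial|f|=\operatorname{Re}(f^\dagger\partial f)/|f|$ is unchanged when an imaginary multiple of $f$ is added to $\partial f$. The lowest Dirichlet eigenvalue of $-\partial^2$ on $[-R,R]$ is $\pi^2/4R^2$, so
\[
2\bar n+1=\|\hat xf\|^2+\|\hat pf\|^2\ge\frac{\pi^2}{2R^2}.
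\]

For the upper bound, take any logical vector multiplied by $R^{-1}\cos(\pi s_x/2R)\cos(\pi s_p/2R)$ on the square. Since this profile is real, the cross terms vanish and
\[
\|\hat xf\|^2=\|\hat pf\|^2=\frac{\pi^2}{4R^2}+\frac{R^2}4\Big(\frac13-\frac2{\pi^2}\Big).
\]
This gives Eq.~(\ref{eq:energy}). Smooth profiles supported in the square give regular states whose energy is arbitrarily close to this value.

\end{document}
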